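\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Real{\mathbb{R}}
\newcommand\Xb{\bar X}
\newcommand\Ct{\tilde C}
\newcommand\calC{{\mathcal C}}
\newcommand\Cinf{{\mathcal C}^{\infty}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\DiffSc{\Diff_{\mathrm{Sc}}}
\newcommand\Hsc{H_{\mathrm{sc}}}
\newcommand\loc{\mathrm{loc}}
\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Id{\operatorname{Id}}
\newcommand\pspec{\operatorname{spec}_{pp}}
\newcommand\Lie{{\mathcal L}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential decay from a slowly varying weight]
{Exponential decay of many-body eigenfunctions from a slowly varying weight}
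\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's theorem on the exponential decay of
non-threshold eigenfunctions of geometric many-body Hamiltonians with second
order interactions. One family of weights reaches the full decay rate in a
single step. The required Mourre estimate is proved without induction over
subsystems and without pseudodifferential or functional calculus. The same
virial inequality gives unique continuation at infinity.
\end{abstract}
\maketitle

\section{Introduction and results}

In this paper we reprove a theorem of Vasy \cite{V}: an $L^2$ eigenfunction of
a geometric many-body Hamiltonian, with a non-threshold eigenvalue $\lambda$,
decays exponentially at every rate $\alpha$ for which $\lambda+\alpha^2$ lies
below the next threshold. The interactions may be differential operators of
second order. For potentials on Euclidean space the result is due to Froese and
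Herbst \cite{FH}. We also recover the unique continuation theorem of \cite{V}
and the consequences drawn there for the point spectrum.

The standard proofs have two layers, each with its own iteration. The first is
the Mourre estimate \cite{Mo}, obtained by induction over the subsystems
\cite{PSS,FHM}. In the geometric setting the inductive step uses the many-body
pseudodifferential calculus; see the appendix of \cite{V} and, for a recent
version, \cite[Appendix~B]{EMQV}. The second layer shows that the decay rate can
always be raised by a small amount. In \cite{V} it begins by quoting rapid
polynomial decay, and then treats the rate zero and the positive rates with
different commutators. Adachi, Itakura, Ito and Skibsted \cite{AIIS} gave
another treatment of the second layer for Euclidean kinetic energy, taking the
first as an input. Here we prove both layers, and neither needs an iteration.

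We recall the setting from \cite{Me,VP,V}. Let $\Xb$ be a compact connected
manifold with boundary, $X$ its interior, $x$ a boundary defining function and
$r=1/x$. Let $g_0$ be a scattering metric, so that $g_0=x^{-4}dx^2+x^{-2}h$ near
$\pa\Xb$, where $h$ is smooth and induces a metric on $\pa\Xb$. Let
$\calC=\{C_a\}$ be a finite, cleanly intersecting family of closed submanifolds
of $\pa\Xb$, closed under intersections and containing $C_0=\pa\Xb$. Blowing
these up in order of increasing dimension gives a compact manifold with corners
$M=[\Xb;\calC]$. We write $\DiffSc^j$ for the operators of order at most $j$
built from the vector fields $x^2\pa_x$, $x\pa_y$ ($y$ being coordinates on
$\pa\Xb$) with coefficients in $\Cinf(M)$. They act on sections of a Hermitian
vector bundle $E$ over $\Xb$. In the Euclidean example, $\Xb$ is the radial
compactification of $\Real^n$ and $C_a$ is the sphere at infinity of a collision
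plane.

The Hamiltonian is a formally self-adjoint operator
\[
H=\Delta_g\otimes\Id_E+V\in\DiffSc^2,\qquad V\in\DiffSc^1,
\]
on $L^2=L^2(X,dg;E)$. Here $\Delta_g\geq0$, and $g$ is a metric on the
scattering tangent bundle which is smooth on $M$. We assume that the indicial
operators of $H$ are of product type,
\begin{equation}\label{eq:product}
\hat H_a(z,\xi_a)=|\xi_a|_{g_0}^2+H^a(z),\qquad H^0=0.
\end{equation}
The parameter $z$ runs over $\Ct_a$, which is $C_a$ with all $C_b\subsetneq C_a$
blown up, and the subsystem Hamiltonian $H^a(z)$ acts on the normal space $X^a$
of $C_a$. The coordinate form of this assumption is \eqref{eq:H-local} below.
The set of thresholds is
\[
\Lambda=\bigcup_a\bigcup_{z\in\Ct_a}\pspec H^a(z),
\]
where $\pspec$ denotes the set of $L^2$ eigenvalues. In \cite{V} it is assumed
in addition that either the $H^a(z)$, $a\ne0$, have no eigenvalues, or there is
a product structure near $C_a$ in which they do not depend on $z$. In both cases
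$\Lambda$ is the threshold set of \cite{V}. The following two theorems do not
need this additional assumption.

\begin{thm*}[cf.\ {\cite[Theorem~3.1]{V}}]
Suppose that $\psi\in L^2$ and $H\psi=\lambda\psi$. If
$[\lambda,\lambda+\alpha^2]\cap\Lambda=\emptyset$, then $e^{\alpha/x}\psi\in L^2$.
In particular, for $\lambda\in\Real\setminus\Lambda$,
\[
\sup\{\lambda+\alpha^2:\ \alpha\geq0,\ e^{\alpha/x}\psi\in L^2\}
\geq\inf\{\lambda'\in\Lambda:\ \lambda'>\lambda\}.
\]
\end{thm*}

\begin{thm*}[cf.\ {\cite[Theorem~4.1]{V}}]
Suppose that $g$ is sufficiently close to $g_0$ in $\Cinf(M)$. If
$H\psi=\lambda\psi$, $\lambda\in\Real$, and $e^{\alpha/x}\psi\in L^2$ for all
$\alpha$, then $\psi=0$.
\end{thm*}

As in \cite{V}, it follows that thresholds are isolated from above
(Corollary~\ref{cor:Perry}), and that there are no positive eigenvalues if $g$
is close to $g_0$ (Corollary~\ref{cor:positive}).

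The idea of the proof is as follows. We use the conjugate operator
$A=\frac14[r^2,H]$. For this choice the virial identity of Froese and Herbst for
$e^{F(r)}\psi$ is exact, so the second order interactions create no operator
error terms. We then let the slope $F'$ fall from $\alpha$ to $0$ very slowly as
a function of $\log r$. Thus $F$ is bounded, and no prior decay of $\psi$ is
needed. If $e^{\alpha r}\psi\notin L^2$, the normalized functions $e^F\psi$
escape to infinity, are approximate eigenfunctions at the \emph{variable} energy
$\lambda+F'(r)^2\in[\lambda,\lambda+\alpha^2]$, and give $[H,A]$ a non-positive
expectation in the limit.

The Mourre estimate says that this cannot happen away from $\Lambda$. To prove
it, we let the densities of such a sequence converge to measures on $\pa M$ and
examine each stratum of $\pa M$ separately. A finite measure on a stratum is
tight in the internal variables $X^a$. So the virial theorem applies there, and
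reduces the commutator to twice the kinetic energy along $C_a$. If that energy
vanishes on a stratum which carries mass, then $H^a(z)$ has an $L^2$
eigenfunction. No stratum requires information about another one.

Several ingredients are borrowed. The virial identity is from \cite{FH}. A
conjugate operator of the form $[\Delta,r^2]$, convexity of $r^2$, and bounded
approximations of the exponent are used on manifolds by Ito and Skibsted
\cite{IS}, and logarithmic cutoffs are a classical device. Splitting the
dilation into an external and an internal part, and removing the latter by the
virial theorem, goes back to \cite{PSS,FHM}; compare the use of Graf's vector
field in \cite{Gr,Sk}. The limit measures are in the spirit of
concentration-compactness \cite{Li}, and arguments with sequences appear in
Mourre theory in \cite{GJ}. To our knowledge, the one-step argument at variable
energy and the stratum-by-stratum proof of the Mourre estimate are new. The only
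analytic facts we quote for the first theorem are interior elliptic estimates,
Rellich's compactness theorem and the weak compactness of bounded sets of
measures.

Section~2 contains the coordinates, the virial inequality and the statement of
the Mourre estimate. Exponential decay is proved in Section~3, unique
continuation in Section~4, and the Mourre estimate in the Appendix.

\section{Preliminaries}

Throughout, $\theta\in\Cinf(\Real;[0,1])$ equals $1$ on $(-\infty,1]$ and $0$
on $[2,\infty)$. We fix a collar neighborhood of $\pa\Xb$, and use local frames
of $E$ which are independent of $x$. If $y$ are local coordinates on $\pa\Xb$,
put $w=(1/x,y/x)$. The $\pa_{w_j}$ form a local basis of the scattering vector
fields, and $w\cdot\pa_w=r\pa_r$. The Sobolev spaces $\Hsc^j$ are defined using
the $\pa_{w_j}$.

We first recall what $M$ looks like; see \cite{VP} for the construction. There
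is a boundary face $M_a$ for each $C_a$, and the faces through any one point
belong to nested members of $\calC$. Hence $\pa M$ is the disjoint union of the
strata
\[
S_a=M_a\setminus\bigcup_{C_b\supsetneq C_a}M_b .
\]
Choose $y=(y',y'')$ so that $C_a=\{y''=0\}$ and the $y''$ directions are
$h$-normal to $C_a$. Write
\[
w=(t,Y),\qquad t=(t_0,t_1,\dots)=(1/x,y'/x),\qquad Y=y''/x\in X^a.
\]
Let $z\in\Ct_a$ be the lift of $y'$, and let $\sigma(z)$ be the product of the
boundary defining functions of $\Ct_a$. Near $S_a$, the manifold $M$ has the
product coordinates
\begin{equation}\label{eq:coords}
\rho=x/\sigma(z)\geq0,\qquad z,\qquad Y,\qquad\text{with }S_a=\{\rho=0\}.
\end{equation}
Indeed, near the lift of $C_a$, blowing up $C_b\subsetneq C_a$ amounts to
blowing it up inside $C_a$ and dividing $(x,y'')$ by the new boundary defining
function. By clean intersection, these blow-ups separate $C_a$ from the $C_b$
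not comparable with it. Blowing up $C_a$ then gives \eqref{eq:coords}, and the
larger $C_b$ meet the new face only at $Y=\infty$. For $a=0$ there is no
variable $Y$, and $X^0$ is a point.

At fixed $Y$ we have $t\cdot\pa_t=-x\pa_x$, and $\pa_{t_j}=\rho\,\sigma\pa_{y'_j}$
for $j\geq1$. The vector fields $\sigma\pa_{y'_j}$ are smooth on $\Ct_a$ and
tangent to its boundary. Therefore
\begin{equation}\label{eq:slow}
t\cdot\pa_t=-\rho\pa_\rho,\qquad \pa_{t_j}=\rho W_j\quad(j\geq0),
\end{equation}
where the $W_j$ are smooth vector fields in $(\rho,z)$, tangent to $\rho=0$. In
particular $\pa_w$ and $r\pa_r$ preserve $\Cinf(M)$, so the coefficients of an
element of $\DiffSc^j$ are bounded together with all their $w$-derivatives.
Since $x=\rho\sigma$, a smooth function vanishing on $\pa M$ lies in
$x\Cinf(M)$.

In these coordinates, assumption \eqref{eq:product} reads
\begin{equation}\label{eq:H-local}
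H=\Delta_a+H^a(z)+\rho\Diff^2,\qquad
\Delta_a=-\sum\gamma^{ij}(y')\pa_{t_i}\pa_{t_j}.
\end{equation}
Here $\gamma^{ij}=g_0^{-1}(dt_i,dt_j)|_{C_a}$ is positive definite, $H^a(z)$ is
an elliptic operator in $Y$, and $\Diff^2$ stands for a second order operator in
$\pa_w$ with coefficients smooth in $(\rho,z,Y)$. The vector field $t\cdot\pa_t$
annihilates functions of $(z,Y)$, preserves $\rho\,\Cinf$, and satisfies
$[\pa_{t_j},t\cdot\pa_t]=\pa_{t_j}$. Hence
\begin{equation}\label{eq:external}
[H,t\cdot\pa_t]=2\Delta_a+\rho\Diff^2 .
\end{equation}

For the two corollaries only, we also recall from \cite{VP,V} that for $a\neq0$
the operator $H^a(z)$ belongs to the same class as $H$. It lives on a fiber of
$M_a\to\Ct_a$, its background metric is Euclidean, and its subsystems are among
the $H^b(z')$ with $C_b\supsetneq C_a$.

We now introduce the conjugate operator. Set
\[
m=|dr|_g^2,\qquad Z=r\nabla^g r,\qquad A=\tfrac14[r^2,H],\qquad Q=[H,A].
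\]
Then $A$ is formally skew-adjoint and $Q$ is formally self-adjoint. Because the
principal symbol of $H$ is scalar, $[A,f]=Zf$ for every function $f$, and the
chain rule gives
\begin{equation}\label{eq:chain}
[F(r),H]=F'\,[r,H]+mF''.
\end{equation}
Note also that $Zf=m\,rf'$ if $f=f(r)$.

\begin{lemma}\label{lem:A}
Near $\pa\Xb$ we have $A-r\pa_r\in\DiffSc^1$. Moreover $Q\in\DiffSc^2$, and both
$m-1$ and $Zm$ lie in $x\Cinf(M)$.
\end{lemma}

\begin{proof}
Let $B=\frac12[r,H]\in\DiffSc^1$. Since $r=t_0$ commutes with $H^a(z)$,
\eqref{eq:H-local} shows that on $S_a$ the coefficients of $B$ are those of
$\sum_j\gamma^{0j}\pa_{t_j}$. At $\pa\Xb$, the $g_0$-gradient of $r$ is
$\pa_r=\pa_{t_0}+\sum y'_j\pa_{t_j}+y''\cdot\pa_Y$, and $y''=0$ on $S_a$. So the
coefficients of $B-\pa_r$ vanish on every $S_a$, that is,
$B-\pa_r\in x\DiffSc^1$. Consequently $m=[B,r]\in1+x\Cinf(M)$, and by
\eqref{eq:chain}, $A=rB+m/2\in r\pa_r+\DiffSc^1$. Commutation with
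$r\pa_r=w\cdot\pa_w$ preserves $\DiffSc^2$, and $[H,\DiffSc^1]\subset\DiffSc^2$
since the principal symbol of $H$ is scalar. Thus $Q\in\DiffSc^2$. Finally, $Z$
preserves $\Cinf(M)$ and $Zx=-mx$, so $Zm=Z(m-1)\in x\Cinf(M)$.
\end{proof}

We call a smooth real function $F$ on $(0,\infty)$ a \emph{weight} if $F'\geq0$
and $(r\pa_r)^jF'$ is bounded for every $j\geq0$. A family of weights is
\emph{uniform} if these bounds are uniform. We put $G=F'/r$.

\begin{lemma}\label{lem:virial}
Suppose that $H\psi=\lambda\psi$ with $\lambda\in\Real$, that $F$ is a weight,
and that $u=e^F\psi\in L^2$. Then
\begin{gather}
(H-\lambda-mF'^2+2GA+ZG)u=0,\label{eq:conj}\\
\langle u,Qu\rangle+4\|G^{1/2}Au\|^2\leq\langle u,Z(ZG-mF'^2)\,u\rangle.
\label{eq:virial}
\end{gather}
Moreover $u$ is smooth and $\|u\|_{\Hsc^3}\leq C\|u\|$, where $C$ is uniform for
bounded $\lambda$ and uniform families of weights.
\end{lemma}

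\begin{proof}
By \eqref{eq:chain}, $[F,H]=2GA+ZG$, and so $[F,[F,H]]=-2mF'^2$. Thus the
operator in \eqref{eq:conj} is $P=e^F(H-\lambda)e^{-F}$, and $Pu=0$. The
operator $P$ has the same principal part as $H$, and its coefficients are
bounded with all $w$-derivatives. Summing the interior elliptic estimate over
unit balls gives the $\Hsc^3$ bound.

If $v$ is smooth and compactly supported and $f$ is a real function, the
skew-adjointness of $A$ gives
\[
2\re\langle Hv,Av\rangle=\langle v,Qv\rangle,\qquad
2\re\langle fv,Av\rangle=-\langle v,(Zf)v\rangle .
\]
Therefore
\[
2\re\langle Pv,Av\rangle=\langle v,Qv\rangle+4\|G^{1/2}Av\|^2
-\langle v,Z(ZG-mF'^2)\,v\rangle .
\]
Take $v=\theta(r/L)u$. Then $Pv=[P,\theta(r/L)]u$ has norm at most
$CL^{-1}\|u\|_{\Hsc^1(r\geq L)}$, while $\|Av\|\leq CL\|u\|_{\Hsc^1}$. So the
left side tends to $0$ as $L\to\infty$. Since $v\to u$ in $\Hsc^2$ and
$Z(ZG-mF'^2)$ is bounded, Fatou's lemma yields \eqref{eq:virial}.
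\end{proof}

The Mourre estimate will be used in the following form, in which the energy may
depend on $r$. It is proved in the Appendix.

\begin{thm}\label{thm:Mourre}
Let $I\subset\Real\setminus\Lambda$ be compact, and let $\tau_k:(0,\infty)\to I$
be smooth with $|r\tau_k'|\leq C$. Let $u_k$ be smooth sections, bounded in
$\Hsc^3$, such that
\[
\|u_k\|=1,\qquad u_k\to0\ \text{in }L^2_\loc(X),\qquad
\|(H-\tau_k(r))u_k\|\to0 .
\]
Then $\liminf\langle u_k,Qu_k\rangle>0$.
\end{thm}

\section{Exponential decay}

The virial inequality and the Mourre estimate together show that eigenfunctions
multiplied by slowly varying weights cannot escape to infinity.

\begin{prop}\label{prop:escape}
Let $I\subset\Real\setminus\Lambda$ be compact and $H\psi_k=\lambda_k\psi_k$.
Let $F_k$ be a uniform family of weights such that $\sup|rF_k''|\to0$ and
$\tau_k=\lambda_k+F_k'^2$ takes its values in $I$. If $u_k=e^{F_k}\psi_k$ has
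norm $1$, then $u_k$ does not tend to $0$ in $L^2_\loc(X)$.
\end{prop}

\begin{proof}
Suppose that it does. By Lemma~\ref{lem:virial}, $u_k$ is bounded in $\Hsc^3$,
so $u_k\to0$ in $H^1_\loc$ as well. Also $\|r^{-1/2}u_k\|\to0$. Uniformly in
$k$, Lemma~\ref{lem:A} gives
\begin{gather*}
|ZG_k|+|Z^2G_k|=O(1/r),\\
Z(mF_k'^2)=(Zm)F_k'^2+2m^2F_k'\,rF_k''=O(1/r)+O(\sup|rF_k''|).
\end{gather*}
Hence the right side of \eqref{eq:virial} tends to $0$. It follows that
\begin{equation}\label{eq:nonpositive}
\limsup\langle u_k,Qu_k\rangle\leq0,
\end{equation}
and, since $\langle u_k,Qu_k\rangle$ is bounded, that $\|G_k^{1/2}Au_k\|$ is
bounded. As $G_k\leq C/r$, we have for every $L$
\[
\|G_kAu_k\|^2\leq C\|u_k\|^2_{\Hsc^1(r\leq L)}+CL^{-1}\|G_k^{1/2}Au_k\|^2 ,
\]
so $G_kAu_k\to0$ in $L^2$. Now \eqref{eq:conj} shows that
\[
(H-\tau_k)u_k=\big((m-1)F_k'^2-ZG_k\big)u_k-2G_kAu_k\to0\quad\text{in }L^2 .
\]
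Thus Theorem~\ref{thm:Mourre} applies, and it contradicts
\eqref{eq:nonpositive}.
\end{proof}

The first theorem of the introduction is trivial for $\alpha<0$. For
$\alpha\geq0$ it is the case $\beta=0$ of the next statement.

\begin{thm}\label{thm:decay}
Suppose that $H\psi=\lambda\psi$, $0\leq\beta\leq\alpha$ and
$[\lambda+\beta^2,\lambda+\alpha^2]\cap\Lambda=\emptyset$. If
$e^{\beta r}\psi\in L^2$, then $e^{\alpha r}\psi\in L^2$.
\end{thm}

\begin{proof}
Define
\[
F_k(r)=\beta r+(\alpha-\beta)\int_0^r\theta\Big(\frac{\log s}{k}\Big)\,ds .
\]
Then $\beta\leq F_k'\leq\alpha$, and $(r\pa_r)^jF_k'=O(k^{-j})$ for $j\geq1$.
Since $F_k-\beta r$ is bounded for each $k$, the number $N_k=\|e^{F_k}\psi\|$
is finite. Also $F_k=\alpha r$ for $r\leq e^k$. So if
$e^{\alpha r}\psi\notin L^2$, then $N_k\to\infty$ and $e^{F_k}\psi/N_k\to0$ on
compact sets. This contradicts Proposition~\ref{prop:escape}, with
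$I=[\lambda+\beta^2,\lambda+\alpha^2]$.
\end{proof}

The same proposition gives the result of Perry \cite{Pe} in this setting.

\begin{cor}\label{cor:Perry}
If $\lambda<\lambda''<\lambda'$ and $(\lambda,\lambda')\cap\Lambda=\emptyset$,
then $H$ has only finitely many eigenvalues in $(\lambda,\lambda'')$. If for
each $a$ the set $\pspec H^a(z)$ is independent of $z$, as in \cite{V}, then
$\Lambda\cup\pspec H$ does not accumulate from above at any point.
\end{cor}

\begin{proof}
Suppose that $\psi_k$ are orthonormal eigenfunctions with eigenvalues in
$(\lambda,\lambda'')$. They tend to $0$ weakly and are bounded in $\Hsc^3$, so
they tend to $0$ in $L^2_\loc$. Choose $\alpha>0$ with
$\lambda''+\alpha^2<\lambda'$. By Theorem~\ref{thm:decay},
$1\leq\|e^{\alpha r}\psi_k\|<\infty$. Thus
$e^{\alpha r}\psi_k/\|e^{\alpha r}\psi_k\|\to0$ in $L^2_\loc$, which contradicts
Proposition~\ref{prop:escape} with $F_k=\alpha r$ and
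$I=[\lambda+\alpha^2,\lambda''+\alpha^2]$.

By the first statement, if the thresholds of an operator do not accumulate from
above anywhere, then neither do its eigenvalues. The second statement follows by
applying this to the $H^a$, in order of increasing $\dim X^a$, and then to $H$.
\end{proof}

\section{Absence of positive eigenvalues}

We now take $F=\alpha r$ in Lemma~\ref{lem:virial} and let $\alpha\to\infty$, as
in \cite{FH,IS}. The Mourre estimate is not used. We do use Aronszajn's theorem
\cite{Ar}: on a connected manifold, a solution of a second order elliptic system
with smooth coefficients and real scalar principal symbol vanishes identically
if it vanishes on a non-empty open set.

\begin{thm}\label{thm:unique}
Suppose that $\Hess_g(r^2/2)\geq c\,g$ in $r\geq R$, for some $c,R>0$. If
$H\psi=\lambda\psi$, $\lambda\in\Real$, and $e^{\alpha r}\psi\in L^2$ for all
$\alpha$, then $\psi=0$. The hypothesis on $g$ holds whenever $g$ is
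sufficiently close to $g_0$ in $\Cinf(M)$.
\end{thm}

\begin{proof}
The principal symbol of $Q$ is scalar, and it is the quadratic form
$\Lie_Zg=2\Hess_g(r^2/2)$, transferred to covectors by $g$. So the principal
symbol of $Q-cH\in\DiffSc^2$ is at least $c|\xi|_g^2$ in $r\geq R$. One
integration by parts and the Cauchy--Schwarz inequality give, for $u\in\Hsc^2$,
\begin{equation}\label{eq:convex}
\langle u,Qu\rangle\geq c\langle u,Hu\rangle-C\|u\|^2-C\|u\|^2_{\Hsc^1(r\leq R)}.
\end{equation}

Suppose that $\supp\psi$ is not compact, and let
$u=e^{\alpha r}\psi/\|e^{\alpha r}\psi\|$. For every $L$ the denominator is at
least $c_Le^{2\alpha L}$ with $c_L>0$, so $u\to0$ in $\Hsc^1(r\leq L)$ as
$\alpha\to\infty$. Hence $\|r^{-1/2}u\|\to0$ and $\langle u,mu\rangle\to1$. Pair
\eqref{eq:conj} with $u$ and take the real part. Since $2GA+ZG=[F,H]$ is
skew-adjoint, this gives
\[
\langle u,Hu\rangle=\lambda+\alpha^2\langle u,mu\rangle=\alpha^2(1+o(1)).
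\]
On the other hand, by \eqref{eq:virial} and Lemma~\ref{lem:A},
\[
\langle u,Qu\rangle\leq\big\langle u,\big(\alpha Z^2(1/r)-\alpha^2Zm\big)u\big\rangle
\leq C(\alpha+\alpha^2)\|r^{-1/2}u\|^2=o(\alpha^2).
\]
These two estimates contradict \eqref{eq:convex}. So $\psi$ has compact support,
and it vanishes by Aronszajn's theorem.

For the last assertion write $Z=w\cdot\pa_w+Z'$, where
$Z'=x^{-1}(\nabla^gr-\pa_r)$. In the coordinates $w$,
\[
(\Lie_Zg-2g)_{ij}=w\cdot\pa_w\,g_{ij}+(\Lie_{Z'}g)_{ij}.
\]
For $g=g_0$ the components of $g$ and $Z'$ are smooth on $\Xb$, so the right
side is $O(x)$. Division by $x$ is continuous from $x\Cinf(M)$ to $\Cinf(M)$.
Hence, by Lemma~\ref{lem:A}, the right side depends continuously on $g$ in the
supremum norm. So $\Lie_Zg\geq g$ near $\pa\Xb$ if $g$ is close to $g_0$.
\end{proof}

\begin{cor}\label{cor:positive}
If $g$ is sufficiently close to $g_0$ in $\Cinf(M)$, then $H$ has no positive
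eigenvalues.
\end{cor}

\begin{proof}
The metric of $H^a(z)$ is the restriction of $g$ to a fiber of $M_a$, and $z$
runs over a compact set. So for $g$ close to $g_0$, Theorem~\ref{thm:unique}
applies to $H$ and to all $H^a(z)$, $a\neq0$. If one of these operators has no
positive thresholds, then by Theorems~\ref{thm:decay} and \ref{thm:unique} it
has no positive eigenvalues. Starting from $H^0=0$, apply this to the $H^a(z)$
in order of increasing $\dim X^a$, and then to $H$.
\end{proof}

\appendix
\section{Proof of the Mourre estimate}

We prove Theorem~\ref{thm:Mourre}. The hypothesis $I\cap\Lambda=\emptyset$
enters only through the following lemma.

\begin{lemma}\label{lem:fiber}
Let $z$ range over a compact subset of a chart of $\Ct_a$. For all $L,\ep>0$
there is $C_{L,\ep}$ such that, for all such $z$, all $\tau\in I$ and all smooth
compactly supported sections $f$ on $X^a$,
\[
\int_{|Y|<L}|f|^2\,dY\leq\ep\int|f|^2\,dY
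+C_{L,\ep}\int|(H^a(z)-\tau)f|^2\,dY .
\]
\end{lemma}

\begin{proof}
Otherwise there are $z_j\to z$, $\tau_j\to\tau\in I$ and $f_j$ of norm $1$ such
that $\int_{|Y|<L}|f_j|^2\geq\ep$ and $(H^a(z_j)-\tau_j)f_j\to0$ in $L^2$. By
interior elliptic estimates and Rellich's theorem, a subsequence converges in
$L^2_\loc$ to some $f$. Then $0<\|f\|\leq1$ and $H^a(z)f=\tau f$, so
$\tau\in\Lambda$, a contradiction. (For $a=0$ the lemma only says that
$0\notin I$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mourre}]
Let $(\cdot,\cdot)$ be the pointwise inner product. Pass to a subsequence along
which $\langle u_k,Qu_k\rangle$ tends to its lower limit, and
\[
|u_k|^2\,dg\to\nu,\qquad \re(u_k,Qu_k)\,dg\to\mu,\qquad
(|u_k|^2+|\nabla u_k|^2)\,dg\to\kappa
\]
weakly as finite measures on the compact space $M$. Since $u_k\to0$ in
$L^2_\loc(X)$, the probability measure $\nu$ and the signed measure $\mu$ are
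carried by $\pa M=\bigsqcup S_a$. We must show that $\mu(\pa M)>0$.

Fix $a$, and let $\phi(z)$ be a real smooth function with compact support in a
chart of $\Ct_a$ over which \eqref{eq:coords} and a frame of $E$ are defined. We
claim that
\begin{equation}\label{eq:claim}
\int_{S_a}\phi^2\,d\mu\geq0,\qquad\text{with equality only if }
\int_{S_a}\phi^2\,d\nu=0 .
\end{equation}
Summing over a finite partition of unity $1=\sum\phi^2$ on each $\Ct_a$, and
over $a$, then proves the theorem, because $\nu(\pa M)=1$.

\smallskip
\emph{Localization.} For $R\geq1$, and $\delta>0$ small depending on $R$, let
\[
\chi=\phi(z)\,\theta(|Y|/R)\,\theta(\rho/\delta)\in\Cinf(M),\qquad v=\chi u_k .
\]
We write $o(1)$ for any quantity $q$ with
\[
\lim_{R\to\infty}\ \limsup_{\delta\to0}\ \limsup_{k\to\infty}\ |q|=0 .
\]
Constants $C$ are independent of $k,\delta,R$. By \eqref{eq:slow}, the
$w$-derivatives of $\chi$ of orders $1$ to $3$ are bounded by
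$C\delta+CR^{-1}1_K$, where $K$ is the compact set
\[
K=\{z\in\supp\phi,\ \rho\leq2\delta,\ R\leq|Y|\leq2R\}.
\]
In particular $\|v\|_{\Hsc^3}\leq C$. Since $\rho\leq2\delta$ on $\supp\chi$, an
operator in $\rho\Diff^2$ maps $v$ to a section of norm $o(1)$.

As $\delta\to0$, the set $K$ decreases to a subset of $S_a\cap\{|Y|\geq R\}$.
These sets in turn decrease to the empty set as $R\to\infty$. Because $\kappa$
is finite, it follows that $\int_K(|u_k|^2+|\nabla u_k|^2)\,dg=o(1)$. Hence
\[
R\,\|[H,\chi]u_k\|+R\,\|[Q,\chi]u_k\|=o(1).
\]
Also $\int\chi^2\,d\mu=\int_{S_a}\phi^2\,d\mu+o(1)$ by dominated convergence.
We conclude that
\begin{equation}\label{eq:localized}
R\,\|(H-\tau_k)v\|=o(1),\qquad
\langle v,Qv\rangle=\int_{S_a}\phi^2\,d\mu+o(1).
\end{equation}

\smallskip
\emph{The virial argument.} By Lemma~\ref{lem:A}, $A=t\cdot\pa_t+T$ with
$T\in Y\cdot\pa_Y+\DiffSc^1$. On $\supp\chi$ the coefficients of $T$ and of its
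formal adjoint $T^*$ are at most $CR$, so $\|Tv\|+\|T^*v\|\leq CR$. There we
also have $|d\tau_k|\leq Cx\leq C\delta$. By \eqref{eq:localized},
\[
\langle v,[H,T]v\rangle=\langle(H-\tau_k)v,Tv\rangle
-\langle T^*v,(H-\tau_k)v\rangle+\langle v,[\tau_k,T]v\rangle=o(1).
\]
So only $t\cdot\pa_t$ contributes to $\langle v,Qv\rangle$, and
\eqref{eq:external} gives
\begin{equation}\label{eq:kinetic}
\int_{S_a}\phi^2\,d\mu=2\langle v,\Delta_av\rangle+o(1)
=2\int\sum\gamma^{ij}(\pa_{t_i}v,\pa_{t_j}v)\,dg+o(1).
\end{equation}
In the last step we integrated by parts. By \eqref{eq:slow}, the terms in which
$\pa_t$ falls on $\gamma^{ij}$, on the density or on the fiber metric carry a
factor $\rho$. Since $\gamma$ is positive definite, this proves the inequality
in \eqref{eq:claim}.

\smallskip
\emph{The case of equality.} If $\int_{S_a}\phi^2\,d\mu=0$, then
$\|\pa_tv\|=o(1)$ by \eqref{eq:kinetic}. An integration by parts with respect to
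$dw$, which is comparable to $dg$, gives
\[
\|\Delta_av\|^2\leq C\|\pa_tv\|\,\|v\|_{\Hsc^3}=o(1).
\]
By \eqref{eq:H-local} and \eqref{eq:localized}, we obtain
$\|(H^a(z)-\tau_k)v\|=o(1)$. Both $z$ and $\tau_k(r)$ are functions of $t$
alone. We may therefore apply Lemma~\ref{lem:fiber} to $v(t,\cdot)$ for each $t$
and integrate in $t$, which yields
\[
\int_{|Y|<L}|v|^2\,dg\leq C\ep+o(1),
\]
with $C$ independent of $L$ and $\ep$. For $R\geq L$, the lower limit of the
left side as $k\to\infty$ is at least $\int_{S_a\cap\{|Y|<L\}}\phi^2\,d\nu$.
This integral is thus at most $C\ep$. Letting $\ep\to0$ and then $L\to\infty$
gives $\int_{S_a}\phi^2\,d\nu=0$. This proves \eqref{eq:claim}, and with it the
theorem.
\end{proof}

\end{document}
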